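\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm,letterpaper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bw}{\bs{w}}
\newcommand{\bn}{\bs{n}}
\newcommand{\bg}{\bs{g}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bphi}{\bs{\varphi}}
\newcommand{\hu}{\widehat{\bs{u}}}
\newcommand{\hv}{\widehat{\bs{v}}}
\newcommand{\HH}{\mathcal{H}_{*}}
\newcommand{\VV}{\mathcal{V}_{*}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{On the stationary Navier-Stokes equations under directional do-nothing conditions: arbitrary reference velocities, sources and sinks}
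\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The stationary Navier-Stokes equations are studied in a bounded Lipschitz domain of dimension two or three, with a prescribed velocity on part of the boundary and a directional do-nothing condition on the rest. Falocchi, Silvestre \& Sperone solved this problem for large data in pipes with cylindrical ends, when the net influx is non-negative and the outflow condition is built upon the corresponding Hagen-Poiseuille profile. We remove these restrictions. A weak solution exists for data of any size in the energy class and for any reference velocity in the outflow condition, zero included, and every solution obeys an a priori bound that is explicit in the data and in the viscosity. The only constraint concerns the fluxes across those boundary components that carry no outlet. In the plane this constraint is also removed, provided that no boundary component consists entirely of outlet, so that sources and sinks of arbitrary strength are allowed. Uniqueness holds for small data.
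\end{abstract}

\section{Introduction and presentation of the problem}\label{intro}

Networks of ducts filled with a viscous incompressible fluid, such as the arterial tree \cite{hemo}, are too large to be described as a whole. One isolates a bounded portion $\Omega\subset\R^N$, $N\in\{2,3\}$, and looks there for a velocity field $\bu$ and a pressure $p$ solving the stationary Navier-Stokes equations. The velocity is known on the walls and on the inlets. It is unknown on the sections through which the fluid is expected to leave, and the condition imposed on these \textit{artificial boundaries} is a modeling choice \cite{hrt}. A basic requirement on this choice is that the resulting problem be solvable at every Reynolds number.

We work in the following class of domains, where $|\cdot|$ denotes surface measure.

\begin{definition}\label{adm}
A bounded Lipschitz domain $\Omega\subset\R^N$, $N\in\{2,3\}$, together with a partition $\partial\Omega=\Gamma_D\cup\Gamma_O$ into two non-empty sets, is called \textbf{admissible} if:
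\begin{itemize}
\item[(1)] $\Gamma_O$ is relatively open in $\partial\Omega$;
\item[(2)] there is $c_0>0$ such that $|\Gamma_D\cap B(\bs y,r)|\geq c_0r^{N-1}$ for all $\bs y\in\Gamma_D$ and $0<r\leq\operatorname{diam}\Omega$.
\end{itemize}
We denote by $\Sigma_0$ the union of the connected components of $\partial\Omega$ that meet $\Gamma_O$, and by $\Sigma_1,\dots,\Sigma_m\subset\Gamma_D$ the remaining components ($m=0$ is allowed).
\end{definition}

The set $\Gamma_D$ collects walls and inlets, and $\Gamma_O$ collects the outlets. Condition (2) holds, for instance, if $\Gamma_D$ is the closure of a finite union of Lipschitz patches. The outlets may be curved and need not be orthogonal to the walls. In a junction of pipes, $\Sigma_1,\dots,\Sigma_m$ are the boundaries of the immersed obstacles.

Given a viscosity $\nu>0$ and a coefficient $\beta\geq1/2$, we consider the boundary-value problem
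\begin{equation}\label{ns}
\left\{
\begin{aligned}
&-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\bs f\,,\quad\nabla\cdot\bu=0\ \ \mbox{ in }\ \Omega\,,\\
&\bu=\bg\ \ \mbox{ on }\ \Gamma_D\,,\\
&\nu\frac{\partial\bu}{\partial\bn}-p\,\bn+\beta\,[\bu\cdot\bn]^-(\bu-\bw)=\bs\sigma\ \ \mbox{ on }\ \Gamma_O\,.
\end{aligned}
\right.
\end{equation}
Here $\bn$ is the outward unit normal, $[z]^\pm\doteq(|z|\pm z)/2$, $\bs f$ is a body force, $\bs\sigma$ is a traction and $\bw$ is a given \textit{reference velocity} on the outlet. The fluxes
\begin{equation}\label{fluxes}
\Phi_j\doteq\int_{\Sigma_j}\bg\cdot\bn\,,\qquad j\in\{1,\dots,m\}\,,
\end{equation}
measure the strength of the \textit{sources} and \textit{sinks}. Inlets lying on $\Sigma_0$ do not contribute to them.

For $\beta=0$, \eqref{ns}$_3$ would be the classical \textit{do-nothing} condition. It lets kinetic energy enter $\Omega$ wherever $\bu\cdot\bn<0$, and solvability is then known only for small data, see \cite{hemo,hrt,lh}. The term containing $[\bu\cdot\bn]^-$, which goes back to Bruneau \& Fabrie \cite{bf}, compensates this effect exactly when $\beta\geq1/2$, because in that range
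\begin{equation}\label{sign}
\tfrac12z+\beta[z]^-\geq\tfrac12[z]^+\qquad\forall z\in\R\,.
\end{equation}
The choice $\beta=1/2$, $\bw=\bs0$ is the \textit{directional do-nothing} condition of Braack \& Mucha \cite{bm}. When $\bg=\bs0$, it yields an energy estimate at once. When $\bg\neq\bs0$, one writes $\bu=\bA+\bv$, where $\bA$ is a solenoidal extension of $\bg$, and the energy balance acquires the terms
\begin{equation}\label{bad}
\int_\Omega(\bv\cdot\nabla)\bv\cdot\bA\qquad\text{and}\qquad\int_{\Gamma_O}\Big((\bu\cdot\bn)\bA+\beta[\bu\cdot\bn]^-(\bA-\bw)\Big)\cdot\bv\,.
\end{equation}
Both grow quadratically in $\bv$, like the viscous dissipation, and neither has a sign.

Large inflows were treated under modified do-nothing conditions by Feistauer \& Neustupa \cite{fn} for a cascade of profiles, and by Neustupa \cite{neu} for a radial turbine. For pipes, the best result we know of is due to Falocchi, Silvestre \& Sperone \cite[Theorem 3.2]{fss}. They obtain a weak solution of \eqref{ns} with $\beta=1/2$, for data of any size, under the following hypotheses:
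\begin{itemize}
\item[(a)] $\Omega$ is a simply connected pipe with $\mathcal C^2$-walls and two straight cylindrical ends, cut orthogonally (an extension to several such ends is indicated);
\item[(b)] $\bg\in W^{3/2,2}$ is supported on the inlet and its net influx is non-negative, $\bs f\in L^2$, and $\bs\sigma\in W^{1/2,2}$ is parallel to $\bn$;
\item[(c)] $\bw$ is the Hagen-Poiseuille profile carrying the same flux as $\bg$.
\end{itemize}
Their a priori bound comes from Leray's contradiction argument \cite{leray}, whose last step uses the sign of the influx and the fact that $\bw$ is a non-negative multiple of $\bn$. In particular, the Braack-Mucha condition is not covered when the influx is non-zero. The evolutionary sequel \cite{fss2} keeps the pipe geometry and the Hagen-Poiseuille reference profile.

Our first main result, Theorem \ref{main1}, dispenses with (a), (b) and (c). In any admissible domain, \eqref{ns} is solvable for every $\bg\in W^{1/2,2}$, every $\bw\in L^4$ and every load in the dual of the energy space, provided that $\sum_j|\Phi_j|\leq c_*\nu$. This proviso is void if $\partial\Omega$ is connected or the obstacles are impermeable. Moreover, the a priori bound is explicit. The first term in \eqref{bad} is handled by a cut-off of Hopf's type \cite{hopf}, concentrated near $\Gamma_D$ only. The second one is handled by the following observation. By \eqref{sign}, the energy balance contains the cubic term $\int_{\Gamma_O}[\bu\cdot\bn]^+|\bv|^2$ with a favorable sign. This term sees only the outflow, but by conservation of mass the backflow cannot be much larger than the outflow. Hence the whole of $\bu\cdot\bn$ is of lower order on $\Gamma_O$.

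Our second main result, Theorem \ref{main2}, states that for $N=2$ no condition on the fluxes \eqref{fluxes} is needed, as long as every component of $\partial\Omega$ meets $\Gamma_D$. This is the analogue for \eqref{ns} of Leray's \textit{flux problem}, where cut-off constructions are known to fail \cite{tak}. Under Dirichlet conditions on the whole boundary, the planar flux problem was solved by Korobkov, Pileckas \& Russo \cite{kpr}, see also \cite{kprbook,klw} for simplified proofs and variants. It was extended to unbounded channels by Gazzola, Korobkov, Ren \& Sperone \cite{gkrs}, and to Lipschitz domains and energy-class data by Zhang \cite{zhang}. From \cite{kpr} we take the central idea, which is to exploit the elliptic equation for the Bernoulli pressure between level sets that separate the boundary components. As in \cite{zhang}, the rough boundary is treated through Lipschitz collars. The new difficulty is that the velocity is not prescribed on $\Gamma_O$. We show that the limiting Euler flow nevertheless vanishes there, and we replace all estimates near $\partial\Omega$ by a localized energy inequality, in which the outlet contributes with the right sign. No regularity up to the boundary and no Morse-Sard theorem are required.

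Section \ref{prel} contains the auxiliary lemmas. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec3} and \ref{sec4}, respectively, and the cases they leave open are listed in Remark \ref{open}. Section \ref{sec5} deals with uniqueness.

\medskip
\textbf{Notation:} We write $\|\cdot\|_r$, $\|\cdot\|_{r,O}$, $\|\cdot\|_{1,2}$ and $\|\cdot\|_{1/2}$ for the norms of $L^r(\Omega)$, $L^r(\Gamma_O)$, $W^{1,2}(\Omega)$ and $W^{1/2,2}(\partial\Omega)$, for scalar and vector functions alike. Unless stated otherwise, $C>0$ is a generic constant depending only on $\Omega$, $\Gamma_D$ and $\beta$; in particular, it does not depend on $\nu$.

\section{Preliminary results}\label{prel}

Throughout the paper $\Omega$ is admissible. Since $|\Gamma_D|>0$, the spaces
$$
\HH\doteq\{\bv\in W^{1,2}(\Omega;\R^N)\mid\bv=\bs0\mbox{ on }\Gamma_D\}\,,\qquad\VV\doteq\{\bv\in\HH\mid\nabla\cdot\bv=0\}
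$$
are Hilbert spaces under the norm $\|\nabla\bv\|_2$. The norm of the dual $(\HH)'$ is denoted by $\|\cdot\|_*$. We use freely that $W^{1,2}(\Omega)$ is mapped continuously into $L^6(\Omega)$ and $L^4(\partial\Omega)$, and compactly into $L^4(\Omega)$ and $L^3(\partial\Omega)$. We also recall from \cite[Section III.3]{galdi} the following fact.
\begin{itemize}
\item[(B)] Let $D$ be a bounded Lipschitz domain. Every $q\in L^2(D)$ with zero mean is the divergence of a field in $W^{1,2}_0(D;\R^N)$. Every $\bs b\in W^{1/2,2}(\partial D;\R^N)$ with $\int_{\partial D}\bs b\cdot\bn=0$ is the trace of a solenoidal field in $W^{1,2}(D;\R^N)$. In both cases the norm of the field is at most $C(D)$ times the norm of the datum.
\end{itemize}
For each component $S$ of $\partial\Omega$ we fix $\bs b_S\in\mathcal C_0^\infty(\R^N;\R^N)$ such that
$$
\int_S\bs b_S\cdot\bn=1\,,\qquad\bs b_S=\bs0\ \mbox{ on }\partial\Omega\setminus S\,,\qquad\bs b_S=\bs0\ \mbox{ on }\Gamma_D\ \mbox{ if }S\subset\Sigma_0\,.
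$$
It suffices to multiply the vertical direction of a Lipschitz chart by a bump function with small support, centered at a point of $S$ (of $S\cap\Gamma_O$, if $S\subset\Sigma_0$). We also fix one component $S_0\subset\Sigma_0$.

The first lemma provides the pressure, compare with \cite[Lemma 2.2]{fss}.

\begin{lemma}\label{pressure}
If $\mathcal L\in(\HH)'$ vanishes on $\VV$, there is a unique $p\in L^2(\Omega)$ such that $\langle\mathcal L,\bphi\rangle=\int_\Omega p\,(\nabla\cdot\bphi)$ for all $\bphi\in\HH$. Moreover, $\|p\|_2\leq C\|\mathcal L\|_*$.
\end{lemma}
\begin{proof}
For $q\in L^2(\Omega)$, the function $q-(\int_\Omega q)\nabla\cdot\bs b_{S_0}$ has zero mean. By (B), the divergence therefore maps $\HH$ onto $L^2(\Omega)$, and it induces an isomorphism between $\HH/\VV$ and $L^2(\Omega)$. The claim follows from the Riesz Representation Theorem.
\end{proof}

Next we need a Hardy inequality for $d(\bs x)\doteq\operatorname{dist}(\bs x,\Gamma_D)$. Inequalities of this kind are known in greater generality \cite{ehr}. We include a short proof, by the pointwise method of \cite{haj,km}.

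\begin{lemma}\label{hardy}
There holds $\|\bv/d\|_2\leq C\|\nabla\bv\|_2$ for every $\bv\in\HH$.
\end{lemma}
\begin{proof}
Extend $\bv$ to $\R^N$ with $\|\bv\|_{W^{1,2}(\R^N)}\leq C\|\nabla\bv\|_2$, and let $\mathcal M$ be the Hardy-Littlewood maximal function of $|\nabla\bv|$. Let $\bs x\in\Omega$ be a Lebesgue point of $\bv$, put $r=d(\bs x)$, and take $\bs y\in\Gamma_D$ with $|\bs x-\bs y|=r$. If $\bv_B$ is the mean of $\bv$ over $B=B(\bs y,2r)$, then
$$
|\bv(\bs x)-\bv_B|\leq C\int_B\frac{|\nabla\bv(\bs z)|}{|\bs x-\bs z|^{N-1}}\,d\bs z\leq Cr\mathcal M(\bs x)\,.
$$
Take $\phi\in\mathcal C_0^\infty(B;[0,1])$ with $\phi=1$ on $B(\bs y,r)$ and $|\nabla\phi|\leq C/r$. Definition \ref{adm}, the trace inequality in $W^{1,1}(\Omega)$ and the Poincar\'e inequality in $B$ give
$$
c_0r^{N-1}|\bv_B|\leq\int_{\partial\Omega}\phi\,|\bv-\bv_B|\leq C\int_B\Big(|\nabla\bv|+\frac{|\bv-\bv_B|}{r}\Big)\leq C\int_B|\nabla\bv|\leq Cr^N\mathcal M(\bs x)\,.
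$$
Thus $|\bv|/d\leq C\mathcal M$ almost everywhere in $\Omega$, and the maximal operator is bounded on $L^2(\R^N)$.
\end{proof}

We now build a flux carrier. It is only a tool for the estimates, and its trace on $\Gamma_O$ bears no relation to $\bw$.

\begin{lemma}\label{carrier}
There is $C_0>0$, depending only on $\Omega$ and $\Gamma_D$, with the following property. For all $\bg\in W^{1/2,2}(\partial\Omega;\R^N)$ and $\eps\in(0,1]$ there is a solenoidal $\bA\in W^{1,2}(\Omega;\R^N)$ such that $\bA=\bg$ on $\Gamma_D$, $\|\bA\|_{1,2}\leq C_0e^{4/\eps}\|\bg\|_{1/2}$, and
\begin{equation}\label{hopfineq}
\left|\int_\Omega(\bv\cdot\nabla)\bv\cdot\bA\right|\leq C_0\Big(\eps\|\bg\|_{1/2}+\sum_{j=1}^m|\Phi_j|\Big)\|\nabla\bv\|_2^2\qquad\forall\bv\in\HH\,.
\end{equation}
\end{lemma}
\begin{proof}
The datum $\bg_0\doteq\bg-\sum_S(\int_S\bg\cdot\bn)\,\bs b_S$ has zero flux across every component $S$ of $\partial\Omega$, and
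\begin{equation}\label{g0}
\bg_0=\bg-\sum_{j=1}^m\Phi_j\bs b_{\Sigma_j}\quad\mbox{on }\Gamma_D\,.
\end{equation}
Fix an open ball $B\supset\overline\Omega$. Apply (B) in $\Omega$ and in each component of $B\setminus\overline\Omega$, with datum $\bg_0$ on $\partial\Omega$ and $\bs0$ on $\partial B$. This gives a solenoidal $\bs G\in W^{1,2}(\R^N;\R^N)$, vanishing outside $B$, with $\bs G=\bg_0$ on $\partial\Omega$ and norm at most $C\|\bg\|_{1/2}$. Its Newtonian potential $\bs E$ satisfies $\Delta\bs E=\bs G$, $\nabla\cdot\bs E=0$ and $\|\bs E\|_{W^{3,2}(B)}\leq C\|\bg\|_{1/2}$. Hence the skew-symmetric matrix $\Psi_{il}\doteq\partial_lE_i-\partial_iE_l$ satisfies
$$
\sum_l\partial_l\Psi_{il}=G_i\,,\qquad\|\Psi\|_\infty+\|\Psi\|_{W^{2,2}(\Omega)}\leq C\|\bg\|_{1/2}\,.
$$
Let $\delta\in\mathcal C^\infty(\R^N\setminus\Gamma_D)$ be the regularized distance to the closed set $\Gamma_D$, so that $d/C\leq\delta\leq Cd$, $|\nabla\delta|\leq C$ and $|\nabla^2\delta|\leq C/d$, see \cite[Chapter VI, Theorem 2]{stein}. Fix $\chi\in\mathcal C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, and set $\theta\doteq\chi(\eps\log\delta)$, with $\theta=1$ on $\Gamma_D$. Then $\theta=1$ where $\delta\leq e^{-2/\eps}$, and $\theta=0$ where $\delta\geq e^{-1/\eps}$. Since the set $\{\bs x\in\Omega\mid d(\bs x)<s\}$ has volume at most $Cs$, we obtain
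$$
|\nabla\theta|\leq C\eps/d\,,\qquad\|\theta\|_{W^{2,\infty}(\Omega)}\leq Ce^{4/\eps}\,,\qquad\|\theta\|_6\leq Ce^{-1/(6\eps)}\leq C\eps\,.
$$
The field $\bA_0\doteq\theta\bs G+\Psi\nabla\theta$ has components $\sum_l\partial_l(\theta\Psi_{il})$, so it is solenoidal. It equals $\bg_0$ on $\Gamma_D$, and $\|\bA_0\|_{1,2}\leq Ce^{4/\eps}\|\bg\|_{1/2}$. By Lemma \ref{hardy},
$$
\big\||\bA_0||\bv|\big\|_2\leq\|\theta\|_6\|\bs G\|_6\|\bv\|_6+C\eps\|\Psi\|_\infty\|\bv/d\|_2\leq C\eps\|\bg\|_{1/2}\|\nabla\bv\|_2\qquad\forall\bv\in\HH\,.
$$
Finally, (B) provides fixed solenoidal fields $\bs Z_j\in W^{1,2}(\Omega;\R^N)$ with trace $\bs b_{\Sigma_j}-\bs b_{S_0}$. In view of \eqref{g0} and of $\||\bs Z_j||\bv|\|_2\leq C\|\nabla\bv\|_2$, the field $\bA\doteq\bA_0+\sum_{j=1}^m\Phi_j\bs Z_j$ has all the required properties.
\end{proof}

The next lemma expresses that the outflow controls the backflow. Both main theorems rest on it.

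\begin{lemma}\label{backflow}
Let $\bA\in W^{1,2}(\Omega;\R^N)$ be solenoidal with $\|\bA\|_{1,2}\leq K$, let $\bv\in\VV$, and put
\begin{equation}\label{defB}
\bu\doteq\bA+\bv\,,\qquad\BB\doteq\int_{\Gamma_O}[\bu\cdot\bn]^+|\bv|^2\,.
\end{equation}
Then
$$
\|\bu\cdot\bn\|_{2,O}\leq C\big(\BB^{1/3}+K\big)^{1/3}\big(\|\nabla\bv\|_2+K\big)^{2/3}\,.
$$
\end{lemma}
\begin{proof}
At the points of $\Gamma_O$ where $[\bu\cdot\bn]^+>2|\bA|$ we have $[\bu\cdot\bn]^+\leq2|\bv|$. Consequently
$$
[\bu\cdot\bn]^+\leq2|\bA|+\big(4[\bu\cdot\bn]^+|\bv|^2\big)^{1/3}\quad\mbox{a.e. on }\Gamma_O\,.
$$
The Divergence Theorem gives $\int_{\Gamma_O}\bv\cdot\bn=0$. Since $|z|=2[z]^+-z$, it follows that
$$
\|\bu\cdot\bn\|_{1,O}=2\int_{\Gamma_O}[\bu\cdot\bn]^+-\int_{\Gamma_O}\bA\cdot\bn\leq C\big(\BB^{1/3}+K\big)\,.
$$
We conclude by the interpolation inequality $\|\cdot\|_{2,O}\leq\|\cdot\|_{1,O}^{1/3}\|\cdot\|_{4,O}^{2/3}$ and the trace inequality.
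\end{proof}

\section{Unrestricted solvability for an arbitrary reference velocity}\label{sec3}

From now on the data are
\begin{equation}\label{data}
\bg\in W^{1/2,2}(\partial\Omega;\R^N)\,,\qquad\bw\in L^4(\Gamma_O;\R^N)\,,\qquad\FF\in(\HH)'\,.
\end{equation}
Only the restriction of $\bg$ to $\Gamma_D$ enters the problem. The functional $\FF$ represents the force and the traction together: if these are square integrable, then $\langle\FF,\bphi\rangle=\int_\Omega\bs f\cdot\bphi+\int_{\Gamma_O}\bs\sigma\cdot\bphi$. For $\bu\in W^{1,2}(\Omega;\R^N)$ and $\bphi\in\HH$ we set
$$
\NN(\bu,\bphi)\doteq\int_\Omega(\bu\cdot\nabla)\bu\cdot\bphi+\beta\int_{\Gamma_O}[\bu\cdot\bn]^-(\bu-\bw)\cdot\bphi\,.
$$
Since $z\mapsto[z]^-$ is $1$-Lipschitz, the embeddings recalled in Section \ref{prel} give
\begin{equation}\label{lip}
|\NN(\bu_1,\bphi)-\NN(\bu_2,\bphi)|\leq C\big(\|\bu_1\|_{1,2}+\|\bu_2\|_{1,2}+\|\bw\|_{4,O}\big)\|\bu_1-\bu_2\|_{1,2}\|\nabla\bphi\|_2\,.
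\end{equation}

\begin{definition}\label{weak}
Let $\lambda\in[0,1]$. A solenoidal field $\bu\in W^{1,2}(\Omega;\R^N)$ is a \textbf{$\lambda$-solution} if $\bu=\bg$ on $\Gamma_D$ and
\begin{equation}\label{weakeq}
\nu\int_\Omega\nabla\bu:\nabla\bphi+\lambda\,\NN(\bu,\bphi)=\langle\FF,\bphi\rangle\qquad\forall\bphi\in\VV\,.
\end{equation}
A \textbf{weak solution} of \eqref{ns} is a $\lambda$-solution with $\lambda=1$.
\end{definition}

By Lemma \ref{pressure}, each weak solution has a unique pressure $p\in L^2(\Omega)$ such that
$$
\nu\int_\Omega\nabla\bu:\nabla\bphi+\NN(\bu,\bphi)-\int_\Omega p\,(\nabla\cdot\bphi)=\langle\FF,\bphi\rangle\qquad\forall\bphi\in\HH\,.
$$
As usual, existence reduces to an a priori bound.

\begin{lemma}\label{LS}
If, for given data \eqref{data}, the set of all $\lambda$-solutions with $\lambda\in[0,1]$ is bounded in $W^{1,2}(\Omega;\R^N)$, then \eqref{ns} has a weak solution.
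\end{lemma}
\begin{proof}
Lemma \ref{carrier} and the Riesz Representation Theorem give a $0$-solution $\bs U$. Define $\mathcal T:\VV\to\VV$ by $\nu\int_\Omega\nabla\mathcal T(\bs y):\nabla\bphi=-\NN(\bs U+\bs y,\bphi)$ for all $\bphi\in\VV$. Then $\bs U+\bs y$ is a $\lambda$-solution if and only if $\bs y=\lambda\mathcal T(\bs y)$. Suppose that $\bu_k\rightharpoonup\bu$ in $W^{1,2}(\Omega)$. Then $(\bu_k\cdot\nabla)\bu_k\rightharpoonup(\bu\cdot\nabla)\bu$ in $L^{4/3}(\Omega)$, which is compactly embedded in $(\HH)'$, and $[\bu_k\cdot\bn]^-(\bu_k-\bw)\to[\bu\cdot\bn]^-(\bu-\bw)$ in $L^{3/2}(\Gamma_O)$. So $\mathcal T$ is continuous and compact, and the Leray-Schauder Principle yields a fixed point.
\end{proof}

\begin{lemma}\label{energy}
Let $\bu$ be a $\lambda$-solution, let $\bA\in W^{1,2}(\Omega;\R^N)$ be solenoidal with $\bA=\bg$ on $\Gamma_D$, and let $K\geq\|\bA\|_{1,2}+\|\bw\|_{4,O}$. With $\bv\doteq\bu-\bA$, $J\doteq\|\nabla\bv\|_2$ and $\BB$ as in \eqref{defB}, there holds
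\begin{equation}\label{en}
\nu J^2+\frac\lambda2\BB\leq\lambda\int_\Omega(\bv\cdot\nabla)\bv\cdot\bA+\big(\|\FF\|_*+\nu K+CK^2\big)J+C\lambda K\|\bu\cdot\bn\|_{2,O}\,J\,.
\end{equation}
\end{lemma}
\begin{proof}
Integrating by parts in $\int_\Omega(\bu\cdot\nabla)\bv\cdot\bv$ and in $\int_\Omega(\bu\cdot\nabla)\bA\cdot\bv$, we find
$$
\begin{aligned}
\NN(\bu,\bv)={}&\int_{\Gamma_O}\Big(\frac12\bu\cdot\bn+\beta[\bu\cdot\bn]^-\Big)|\bv|^2+\int_{\Gamma_O}\Big((\bu\cdot\bn)\bA+\beta[\bu\cdot\bn]^-(\bA-\bw)\Big)\cdot\bv\\
&-\int_\Omega(\bv\cdot\nabla)\bv\cdot\bA-\int_\Omega(\bA\cdot\nabla)\bv\cdot\bA\,.
\end{aligned}
$$
The first integral is at least $\BB/2$, by \eqref{sign}. The second is bounded in absolute value by $CK\|\bu\cdot\bn\|_{2,O}J$, by the H\"older inequality with exponents $2,4,4$, and the last one by $CK^2J$. It remains to take $\bphi=\bv$ in \eqref{weakeq}.
\end{proof}

We can now prove the first main result.

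\begin{theorem}\label{main1}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be an admissible domain and let $\beta\geq1/2$. There exist $c_*,C_*>0$, depending only on $\Omega$, $\Gamma_D$ and $\beta$, with the following property. For every $\nu>0$ and all data \eqref{data} such that
\begin{equation}\label{small}
\sum_{j=1}^m|\Phi_j|\leq c_*\nu\qquad\text{(no condition if $m=0$)}\,,
\end{equation}
problem \eqref{ns} has at least one weak solution. Moreover, every weak solution satisfies
\begin{equation}\label{bound1}
\|\nabla\bu\|_2\leq\frac4\nu\|\FF\|_*+C_*\nu\left(1+\frac{\|\bw\|_{4,O}}{\nu}\right)^{9}\exp\left(\frac{C_*\|\bg\|_{1/2}}{\nu}\right).
\end{equation}
\end{theorem}
\begin{proof}
Put $c_*\doteq1/(4C_0)$ and let $\bA$ be given by Lemma \ref{carrier} with $\eps\doteq\nu/(\nu+4C_0\|\bg\|_{1/2})$. The right-hand side of \eqref{hopfineq} is then at most $\frac\nu2\|\nabla\bv\|_2^2$. Set $K\doteq\nu+\|\bA\|_{1,2}+\|\bw\|_{4,O}$ and $\kappa\doteq K/\nu$, so that
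\begin{equation}\label{kappa}
1\leq\kappa\leq C\big(1+\|\bw\|_{4,O}/\nu\big)\exp\big(C\|\bg\|_{1/2}/\nu\big)\,.
\end{equation}
Let $\bu$ be any $\lambda$-solution. In the notation of Lemma \ref{energy}, inequality \eqref{en} becomes
\begin{equation}\label{en2}
\frac\nu2J^2+\frac\lambda2\BB\leq\big(\|\FF\|_*+C\nu^2\kappa^2\big)J+C\lambda K\|\bu\cdot\bn\|_{2,O}\,J\,.
\end{equation}
By Lemma \ref{backflow} and the Young inequality,
$$
CK\|\bu\cdot\bn\|_{2,O}\leq C\big[\nu\kappa^3(\BB^{1/3}+K)\big]^{1/3}\big[\nu(J+K)\big]^{2/3}\leq\frac\nu8J+C\nu^2\kappa^4+C\nu\kappa^3\BB^{1/3}\,.
$$
Two further applications of the Young inequality give
$$
C\nu\kappa^3\BB^{1/3}J\leq\frac12\BB+C(\nu\kappa^3J)^{3/2}=\frac12\BB+C(\nu J^2)^{1/2}(\nu^2\kappa^9J)^{1/2}\leq\frac12\BB+\frac\nu8J^2+C\nu^2\kappa^9J\,.
$$
We insert these bounds into \eqref{en2}. The terms containing $\BB$ cancel and, since $\lambda\leq1\leq\kappa$, we are left with
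$$
J\leq\frac4\nu\|\FF\|_*+C\nu\kappa^9\,.
$$
This bound does not depend on $\lambda$, so Lemma \ref{LS} provides a weak solution. Estimate \eqref{bound1} follows from $\|\nabla\bu\|_2\leq J+\nu\kappa$ and \eqref{kappa}.
\end{proof}

\begin{remark}
The pipes of \cite{fss} are admissible, with $\Gamma_D$ the closure of the union of the inlet and the walls, and \eqref{small} holds trivially for their data. If $\beta=1/2$ and $\bw$ is the trace of the reference flow of \cite{fss}, Definition \ref{weak} coincides with \cite[Definition 3.1]{fss}. Thus Theorem \ref{main1} contains \cite[Theorem 3.2]{fss}. The choice $\beta=1/2$, $\bw=\bs0$ gives solvability under the Braack-Mucha condition, for inflows of any size and either sign. In dimensionless variables $\nu=1/\mathrm{Re}$, and for fixed data \eqref{bound1} shows that the Dirichlet norm grows at most exponentially with the Reynolds number.
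\end{remark}

\section{Unrestricted solvability in planar domains with sources and sinks}\label{sec4}

In this section $N=2$, and we assume that
\begin{equation}\label{geo}
\text{every connected component of $\partial\Omega$ meets $\Gamma_D$}\,.
\end{equation}
This holds in any junction of channels, where each outlet is adjacent to a wall. By Definition \ref{adm}, each component then meets $\Gamma_D$ in a set of positive length. We write $\bs a^\perp\doteq(-a_2,a_1)$, $\nabla^\perp\doteq(-\partial_2,\partial_1)$ and $\operatorname{curl}\bs a\doteq\partial_1a_2-\partial_2a_1$. For a solenoidal field $\bs a$,
\begin{equation}\label{vec}
(\bs a\cdot\nabla)\bs a=\tfrac12\nabla|\bs a|^2+(\operatorname{curl}\bs a)\,\bs a^\perp\,,\qquad\Delta\bs a=\nabla^\perp\operatorname{curl}\bs a\,,\qquad\nabla\cdot\bs a^\perp=-\operatorname{curl}\bs a\,.
\end{equation}

We begin with the Euler flows that will arise as limits. It is classical that their pressure is constant on each boundary component where the velocity vanishes \cite{amick,kp}. Here the vanishing of the velocity on $\Gamma_O$ is part of the conclusion.

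\begin{lemma}\label{euler}
Assume \eqref{geo}. Let $\bv\in\VV$ and $q\in W^{1,3/2}(\Omega)$ satisfy
\begin{equation}\label{eulereq}
(\bv\cdot\nabla)\bv+\nabla q=\bs0\ \mbox{ in }\Omega\,,\qquad\bv\cdot\bn=0\ \mbox{ and }\ q=0\ \mbox{ on }\Gamma_O\,.
\end{equation}
Then $\bv=\bs0$ on $\partial\Omega$, and there are constants $\pi_0=0,\pi_1,\dots,\pi_m$ such that $q=\pi_j$ on $\Sigma_j$ for $0\leq j\leq m$.
\end{lemma}
\begin{proof}
The Bernoulli pressure $H\doteq q+|\bv|^2/2$ belongs to $W^{1,3/2}(\Omega)$ and, by \eqref{vec},
\begin{equation}\label{gradH}
\nabla H=-(\operatorname{curl}\bv)\,\bv^\perp\quad\mbox{a.e. in }\Omega\,.
\end{equation}
Since $\bv\cdot\bn=0$ on $\partial\Omega$, the extension of $\bv$ by zero is solenoidal in $\R^2$. It therefore equals $\nabla^\perp\psi$ for a continuous function $\psi\in W^{1,3}_{\rm loc}(\R^2)$. This function is locally constant outside $\overline\Omega$, so it takes a constant value $\psi_S$ on each component $S$ of $\partial\Omega$.

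Fix $S$ and a Lipschitz function on $S$, and extend the latter to a Lipschitz function $\phi$ on $\R^2$ that vanishes on $\partial\Omega\setminus S$. If $\partial_\tau$ denotes the arclength derivative in the direction $\bn^\perp$, then
\begin{equation}\label{green}
\int_\Omega\nabla H\cdot\nabla^\perp\phi=-\int_SH\,\partial_\tau\phi\,.
\end{equation}
Indeed, for smooth $H$ both sides equal $\int_S\phi\,\partial_\tau H$, and both are continuous in $H\in W^{1,3/2}(\Omega)$. Take $\chi\in\mathcal C_0^\infty(\R)$ with $\chi(0)=1$, and put $\chi_a\doteq\chi((\psi-\psi_S)/a)$ for $a>0$. Then $\phi-\chi_a\phi\in W_0^{1,3}(\Omega)$, so the left-hand side of \eqref{green} does not change if $\phi$ is replaced by $\chi_a\phi$. Moreover $\nabla^\perp\chi_a$ is parallel to $\bv$, hence orthogonal to $\nabla H$. By dominated convergence,
$$
-\int_SH\,\partial_\tau\phi=\int_\Omega\chi_a\nabla H\cdot\nabla^\perp\phi\ \longrightarrow\ \int_{\Omega\cap\{\psi=\psi_S\}}\nabla H\cdot\nabla^\perp\phi\qquad\mbox{as }a\to0^+\,.
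$$
Almost everywhere on the level set $\{\psi=\psi_S\}$ we have $\nabla\psi=\bs0$, and so $\nabla H=\bs0$ by \eqref{gradH}. The limit is thus zero. As $\phi$ is arbitrary, $H$ equals a constant $H_S$ almost everywhere on $S$.

If $S\subset\Gamma_D$, then $q=H_S$ on $S$, as claimed. Let $S\subset\Sigma_0$. On $S\cap\Gamma_O$ we have $|\bv|^2=2H_S$, so $H_S\geq0$. The trace $h$ of $|\bv|$ on $S$ then equals $c\doteq\sqrt{2H_S}$ on $S\cap\Gamma_O$ and $0$ on $S\cap\Gamma_D$, and both sets have positive length. But a function of class $W^{1/2,2}$ cannot take exactly two values (see \cite{brezis}). To check this, regard $h$ as a periodic function of the arclength and put
$$
D(a)\doteq\int_S|h(s+a)-h(s)|^2\,ds=c\int_S|h(s+a)-h(s)|\,ds\,.
$$
Since $\int_0^1D(a)a^{-2}\,da<\infty$, we have $D(a)/a\to0$ along a sequence $a\to0^+$. If $c>0$, this forces $h'=0$ in the sense of distributions, which is absurd. Hence $c=H_S=0$, that is, $\bv=\bs0$ and $q=0$ on $S$.
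\end{proof}

A bounded Lipschitz domain has a \textit{collar}: there is a bi-Lipschitz map $\Lambda$ from $\partial\Omega\times[0,1]$ onto a neighborhood of $\partial\Omega$ in $\overline\Omega$ such that $\Lambda(\bs x,0)=\bs x$, see \cite[Section 7]{lv}. For $0\leq j\leq m$ and $0\leq s<1$ we put
$$
\gamma_j^s\doteq\Lambda(\Sigma_j\times\{s\})\,,\qquad L_j^s\doteq\Lambda(\Sigma_j\times(0,s))\,.
$$
For $s>0$ the sets $L_0^s,\dots,L_m^s$ are open, their closures are disjoint, and $\partial L_j^s=\Sigma_j\cup\gamma_j^s$.

\begin{lemma}\label{curves}
Let $\bv$, $q$, $\pi_j$ be as in Lemma \ref{euler} and $H\doteq q+|\bv|^2/2$. Suppose that $H_k\in\mathcal C^\infty(\Omega)$ and $H_k\rightharpoonup H$ in $W^{1,3/2}_{\rm loc}(\Omega)$. For every $t>0$ there exist $s\in(0,1)$ and a subsequence along which
$$
|H_k-\pi_j|<t\quad\mbox{on }\gamma_j^s\,,\qquad\forall j\in\{0,\dots,m\}\,.
$$
\end{lemma}
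\begin{proof}
We work in the coordinates given by $\Lambda$. The embedding $W^{1,1}\subset L^\infty$ on each of the closed curves forming $\Sigma_j$, together with the Fubini Theorem, gives
\begin{equation}\label{slice}
\int_a^h\|f\|_{L^\infty(\gamma_j^s)}\,ds\leq C\int_{L_j^h\setminus L_j^a}\big(|f|+|\nabla f|\big)\qquad\forall f\in W^{1,1}_{\rm loc}(\Omega)\,,\quad0\leq a<h<1\,.
\end{equation}
Integration in the transversal variable gives $\|f\|_{L^r(L_j^h)}\leq Ch\|\nabla f\|_{L^r(L_j^h)}$ whenever $f\in W^{1,r}(\Omega)$ vanishes on $\Sigma_j$, $r\in\{1,2\}$. By Lemma \ref{euler}, this applies to $H-\pi_j$ and to $\bv$. Using also \eqref{gradH}, we get
$$
\frac1h\int_0^h\|H-\pi_j\|_{L^\infty(\gamma_j^s)}\,ds\leq\frac Ch\int_{L_j^h}|\nabla H|\leq\frac Ch\|\bv\|_{L^2(L_j^h)}\|\nabla\bv\|_{L^2(L_j^h)}\leq C\|\nabla\bv\|^2_{L^2(L_j^h)}\,,
$$
which tends to zero with $h$. Hence there are $0<a<h<1$ such that $\sum_j\|H-\pi_j\|_{L^\infty(\gamma_j^s)}<t/2$ for all $s$ in a subset of $(a,h)$ of positive measure.

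Now apply \eqref{slice} to $f=|H_k-H|^{3/2}$. On the relatively compact set $L_j^h\setminus L_j^a$, the functions $H_k-H$ tend to zero in $L^{3/2}$ and their gradients are bounded in $L^{3/2}$. By the H\"older inequality, the right-hand side of \eqref{slice} tends to zero. Along a subsequence, therefore, $\sum_j\|H_k-H\|_{L^\infty(\gamma_j^s)}\to0$ for almost every $s\in(a,h)$. Choose $s$ with both properties and discard finitely many indices.
\end{proof}

The second main result imposes no condition on the size or the sign of the fluxes \eqref{fluxes}.

\begin{theorem}\label{main2}
Let $\Omega\subset\R^2$ be an admissible domain satisfying \eqref{geo}, and let $\nu>0$, $\beta\geq1/2$. For all data \eqref{data}, problem \eqref{ns} has at least one weak solution. Moreover, for every $R>0$ there is $C_*>0$, depending only on $\Omega$, $\Gamma_D$, $\beta$, $\nu$ and $R$, such that, if $\|\bg\|_{1/2}+\|\bw\|_{4,O}\leq R$, every weak solution satisfies
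\begin{equation}\label{bound2}
\|\bu\|_{1,2}\leq C_*\big(1+\|\FF\|_*\big)\,.
\end{equation}
\end{theorem}
\begin{proof}
In this proof $C$ may also depend on $\nu$ and $R$. By Lemma \ref{LS}, it suffices to prove \eqref{bound2} for all $\lambda$-solutions, uniformly in $\lambda\in[0,1]$. If this fails, there are $\lambda_k$-solutions $\bu_k$, with data $(\bg_k,\bw_k,\FF_k)$, such that
\begin{equation}\label{contra}
\|\bg_k\|_{1/2}+\|\bw_k\|_{4,O}\leq R\,,\qquad\frac{\|\bu_k\|_{1,2}}{1+\|\FF_k\|_*}\to\infty\,.
\end{equation}
Subsequences will not be relabeled.

\medskip
\textit{Step 1: we may assume that $\bu_k\in\mathcal C^\infty(\Omega;\R^2)$.} Fix $k$, and let $\mathcal V_0$ be the space of solenoidal fields in $W_0^{1,2}(\Omega;\R^2)$. Given $\mathbb M\in\mathcal C_0^\infty(\Omega;\R^{2\times2})$, let $\bs y\in\mathcal V_0$ solve
$$
\int_\Omega\nabla\bs y:\nabla\bphi=\int_\Omega(\mathbb M-\nabla\bu_k):\nabla\bphi\qquad\forall\bphi\in\mathcal V_0\,.
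$$
Then $\bu_k+\bs y$ solves a Stokes system with a smooth force, so it is smooth inside $\Omega$. Also, $\|\nabla\bs y\|_2\leq\|\mathbb M-\nabla\bu_k\|_2$ can be made as small as we wish. By \eqref{lip}, we can arrange that $\|\bs y\|_{1,2}\leq1$ and that $\bu_k+\bs y$ is a $\lambda_k$-solution with data $(\bg_k,\bw_k,\FF_k')$, where $\|\FF_k'-\FF_k\|_*\leq1$. This replacement preserves \eqref{contra}.

\medskip
\textit{Step 2: the Euler limit.} Let $\bA_k$ be the carrier of $\bg_k$ given by Lemma \ref{carrier} with $\eps=1$, so that $\|\bA_k\|_{1,2}\leq C$. Put
$$
J_k\doteq\|\nabla(\bu_k-\bA_k)\|_2\,,\qquad\hu_k\doteq\frac{\bu_k}{J_k}\,,\qquad\hv_k\doteq\frac{\bu_k-\bA_k}{J_k}\in\VV\,.
$$
By \eqref{contra}, $J_k\to\infty$ and $\|\FF_k\|_*/J_k\to0$. We may assume that $\lambda_k\to\lambda_0$ and that
$$
\hu_k\rightharpoonup\bv\,,\quad\hv_k\rightharpoonup\bv\,,\quad\bA_k\rightharpoonup\bA\qquad\mbox{in }W^{1,2}(\Omega)\,,
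$$
hence strongly in $L^4(\Omega)$ and $L^3(\partial\Omega)$, with $\bv\in\VV$ and $\bA$ solenoidal. Both $(\hu_k\cdot\nabla)\hu_k$ and $(\hv_k\cdot\nabla)\hv_k$ then converge weakly to $(\bv\cdot\nabla)\bv$ in $L^{4/3}(\Omega)$. Elements of $\VV$ have zero flux across $\Sigma_1,\dots,\Sigma_m$, and therefore also across $\Sigma_0$. Consequently
\begin{equation}\label{fluxk}
\Phi_{j,k}\doteq\int_{\Sigma_j}\bu_k\cdot\bn=\int_{\Sigma_j}\bA_k\cdot\bn\ \longrightarrow\ \Phi_j\doteq\int_{\Sigma_j}\bA\cdot\bn\qquad\forall j\in\{0,\dots,m\}\,.
\end{equation}
Let $\BB_k$ be defined by \eqref{defB} for the decomposition $\bu_k=\bA_k+J_k\hv_k$. Dividing \eqref{en} by $J_k^2$, we obtain
\begin{equation}\label{enk}
\nu+\frac{\lambda_k\BB_k}{2J_k^2}\leq\lambda_k\int_\Omega(\hv_k\cdot\nabla)\hv_k\cdot\bA_k+C\lambda_k\|\hu_k\cdot\bn\|_{2,O}+o(1)\,.
\end{equation}
The right-hand side is at most $C\lambda_k+o(1)$. It follows that $\lambda_0>0$ and $\BB_k=O(J_k^2)$, and we may suppose that $\lambda_k\geq\lambda_0/2$ for all $k$. Lemma \ref{backflow} now gives
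\begin{equation}\label{normal}
\|\hu_k\cdot\bn\|_{2,O}=O\big(J_k^{-1/9}\big)\,.
\end{equation}
In particular $\bv\cdot\bn=0$ on $\Gamma_O$, and \eqref{enk} yields
\begin{equation}\label{nontrivial}
\nu\leq\lambda_0\int_\Omega(\bv\cdot\nabla)\bv\cdot\bA\,.
\end{equation}

Define $\bs r_k\in\VV$ by $\nu J_k\int_\Omega\nabla\bs r_k:\nabla\bphi=\langle\FF_k,\bphi\rangle$ for all $\bphi\in\VV$, so that $\|\nabla\bs r_k\|_2\to0$. Set
$$
\bs z_k\doteq\hu_k-\bs r_k\,,\qquad\mu_k\doteq\frac{\nu}{\lambda_kJ_k}\to0\,.
$$
We divide \eqref{weakeq} by $\lambda_kJ_k^2$ and apply Lemma \ref{pressure}. This gives a bounded sequence $(q_k)\subset L^2(\Omega)$ such that, for all $\bphi\in\HH$,
\begin{equation}\label{scaled}
\mu_k\int_\Omega\nabla\bs z_k:\nabla\bphi+\int_\Omega(\hu_k\cdot\nabla)\hu_k\cdot\bphi+\beta\int_{\Gamma_O}[\hu_k\cdot\bn]^-\Big(\hu_k-\frac{\bw_k}{J_k}\Big)\cdot\bphi=\int_\Omega q_k(\nabla\cdot\bphi)\,.
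\end{equation}
We may assume that $q_k\rightharpoonup q$ in $L^2(\Omega)$. By \eqref{normal}, in the limit $\int_\Omega(\bv\cdot\nabla)\bv\cdot\bphi=\int_\Omega q\,(\nabla\cdot\bphi)$ for all $\bphi\in\HH$. Compactly supported test fields show that $\nabla q=-(\bv\cdot\nabla)\bv\in L^{3/2}(\Omega)$. An integration by parts then gives $\int_{\Gamma_O}q\,\bphi\cdot\bn=0$ for all smooth $\bphi$ vanishing near $\Gamma_D$, so $q=0$ on $\Gamma_O$. Thus \eqref{eulereq} holds. By Lemma \ref{euler}, $\bv\in W_0^{1,2}(\Omega;\R^2)$ and $q=\pi_j$ on $\Sigma_j$, with $\pi_0=0$. Inequality \eqref{nontrivial} becomes
$$
\nu\leq-\lambda_0\int_\Omega\nabla q\cdot\bA=-\lambda_0\sum_{j=0}^m\pi_j\Phi_j\,.
$$
Since $\pi_0=0$, we conclude that
\begin{equation}\label{notequal}
\text{the constants $\pi_0,\dots,\pi_m$ are not all equal}\,.
\end{equation}

\medskip
\textit{Step 3: the Bernoulli pressures.} By \eqref{scaled}, in the sense of distributions in $\Omega$,
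\begin{equation}\label{interior}
-\mu_k\Delta\bs z_k+(\hu_k\cdot\nabla)\hu_k+\nabla q_k=\bs0\,,\qquad\Delta q_k=2\det\nabla\hu_k\,,
\end{equation}
the second equation being the divergence of the first. By Step 1 and interior regularity for the Laplacian, $q_k$ and $\bs z_k$ are smooth in $\Omega$, and so is $\bs r_k$.

We recall Wente's inequality \cite[Lemma A.1]{bc}: if $B$ is a disk and $\bs a\in W^{1,2}(B;\R^2)$, the solution of $\Delta\phi=\det\nabla\bs a$ in $B$, $\phi=0$ on $\partial B$, satisfies $\|\phi\|_{L^\infty(B)}+\|\nabla\phi\|_{L^2(B)}\leq C\|\nabla\bs a\|^2_{L^2(B)}$. On any disk $B$ with $\overline B\subset\Omega$, the function $q_k$ is therefore the sum of a function bounded in $L^\infty(B)\cap W^{1,2}(B)$ and of a harmonic function bounded in $L^2(B)$. Hence
\begin{equation}\label{wente}
(q_k)\ \mbox{ is bounded in }\ L^\infty_{\rm loc}(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)\,.
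\end{equation}
It follows that $H_k\doteq q_k+|\hu_k|^2/2$ converges to $H\doteq q+|\bv|^2/2$ weakly in $W^{1,3/2}_{\rm loc}(\Omega)$ and, along a subsequence, almost everywhere in $\Omega$.

Put $\omega_k\doteq\operatorname{curl}\hu_k$, $\zeta_k\doteq\operatorname{curl}\bs z_k$ and $\rho_k\doteq\omega_k-\zeta_k=\operatorname{curl}\bs r_k$, so that $\|\rho_k\|_2\to0$. By \eqref{vec} and \eqref{interior}, $\nabla H_k=\mu_k\nabla^\perp\zeta_k-\omega_k\hu_k^\perp$. In particular $\hu_k\cdot\nabla H_k=-\mu_k\hu_k^\perp\cdot\nabla\zeta_k$. The field
$$
\bs Y_k\doteq\nabla H_k+\rho_k\hu_k^\perp=\mu_k\nabla^\perp\zeta_k-\zeta_k\hu_k^\perp
$$
thus satisfies
\begin{equation}\label{bern}
\nabla\cdot\bs Y_k=\zeta_k\omega_k+\frac1{\mu_k}\hu_k\cdot\nabla H_k\quad\mbox{in }\Omega\,,\qquad\mbox{where}\quad\zeta_k\omega_k=\omega_k^2-\rho_k\omega_k\geq-\frac{\rho_k^2}{4}\,.
\end{equation}

\medskip
\textit{Step 4: a localized energy inequality.} Fix $j\in\{0,\dots,m\}$, and let $\eta\in\mathcal C^\infty(\R^2;[0,1])$ equal $1$ near $\Sigma_j$ and $0$ near $\partial\Omega\setminus\Sigma_j$. We claim that
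\begin{equation}\label{claim}
\limsup_{k\to\infty}I_{j,k}(\eta)\leq0\,,\qquad\mbox{where}\quad I_{j,k}(\eta)\doteq\int_\Omega\Big(\bs Y_k-\frac{H_k-\pi_j}{\mu_k}\,\hu_k\Big)\cdot\nabla\eta\,.
\end{equation}
Take $\bphi=\eta\hv_k=\eta\hu_k-\eta\bA_k/J_k$ in \eqref{scaled}, and integrate by parts in $\int_\Omega\eta\,(\hu_k\cdot\nabla)\hu_k\cdot\hu_k$. The result is
\begin{equation}\label{local}
\int_\Omega H_k\hu_k\cdot\nabla\eta=\mu_k\int_\Omega\nabla\bs z_k:\nabla(\eta\hv_k)+\frac{\mathcal P_k}{J_k}+\mathcal R_k\,,
\end{equation}
where
$$
\begin{aligned}
\mathcal P_k&\doteq\int_\Omega q_k\bA_k\cdot\nabla\eta-\int_\Omega\eta\,(\hu_k\cdot\nabla)\hu_k\cdot\bA_k\,,\\
\mathcal R_k&\doteq\frac12\int_{\Sigma_j}|\hu_k|^2(\hu_k\cdot\bn)+\beta\int_{\Sigma_j\cap\Gamma_O}[\hu_k\cdot\bn]^-\Big(|\hu_k|^2-\frac{\hu_k\cdot\bA_k+\bw_k\cdot\hv_k}{J_k}\Big)\,.
\end{aligned}
$$
We examine the three terms. Since $\bs z_k-\hv_k\to0$ in $W^{1,2}(\Omega)$, weak lower semicontinuity gives
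$$
\liminf_{k\to\infty}\int_\Omega\nabla\bs z_k:\nabla(\eta\hv_k)\geq\int_\Omega\eta|\nabla\bv|^2+\frac12\int_\Omega\nabla|\bv|^2\cdot\nabla\eta\,.
$$
By the Euler equation, $\mathcal P_k\to\int_\Omega\nabla\cdot(q\,\eta\bA)=\pi_j\Phi_j$. For $\mathcal R_k$ we use that $\hu_k=\bg_k/J_k$ on $\Gamma_D$, and we use \eqref{sign} on $\Gamma_O$. This gives
$$
J_k\mathcal R_k\geq-CJ_k^{-2}-C\|\hu_k\cdot\bn\|_{2,O}\,,
$$
and the right-hand side tends to zero by \eqref{normal}. Finally, $1/(\mu_kJ_k)=\lambda_k/\nu$, so that \eqref{fluxk} implies
\begin{equation}\label{fluxeta}
\frac1{\mu_k}\int_\Omega\hu_k\cdot\nabla\eta=\frac{\lambda_k}{\nu}\Phi_{j,k}\,.
\end{equation}
Divide \eqref{local} by $\mu_k$ and subtract $\pi_j$ times \eqref{fluxeta}. The terms $\lambda_0\pi_j\Phi_j/\nu$ cancel in the limit, and we find
$$
\liminf_{k\to\infty}\int_\Omega\frac{H_k-\pi_j}{\mu_k}\,\hu_k\cdot\nabla\eta\geq\int_\Omega\eta|\nabla\bv|^2+\frac12\int_\Omega\nabla|\bv|^2\cdot\nabla\eta\,.
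$$
As $\nabla\eta$ vanishes near $\partial\Omega$, Step 3 gives $\int_\Omega\bs Y_k\cdot\nabla\eta\to\int_\Omega\nabla H\cdot\nabla\eta$. Therefore
$$
\limsup_{k\to\infty}I_{j,k}(\eta)\leq\int_\Omega\nabla q\cdot\nabla\eta-\int_\Omega\eta|\nabla\bv|^2\,.
$$
Here we use that $\bv$ vanishes on the whole of $\partial\Omega$. Extending it by zero and mollifying, we justify the integration by parts in
$$
\int_\Omega\nabla q\cdot\nabla\eta=-\int_\Omega(\bv\cdot\nabla)\bv\cdot\nabla\eta=\int_\Omega\eta\,\nabla\bv:(\nabla\bv)^\top\leq\int_\Omega\eta|\nabla\bv|^2\,,
$$
and \eqref{claim} follows.

\medskip
\textit{Step 5: truncation below the highest boundary value.} Let $M\doteq\max_j\pi_j$, and fix $t>0$ so small that each $\pi_j$ either equals $M$ or is at most $M-3t$. Choose $\xi\in\mathcal C^\infty(\R;[0,1])$ with
$$
\xi=0\ \mbox{ on }(-\infty,M-2t]\,,\qquad\xi=1\ \mbox{ on }[M-t,\infty)\,,\qquad0\leq\xi'\leq2/t\,,
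$$
and put $\Xi(a)\doteq\int_{-\infty}^a\xi$. For every $j$, the function $\xi$ is constant on $(\pi_j-t,\pi_j+t)$, and $0\leq\Xi(\pi_j)\leq2t$. Take $s$ and the subsequence given by Lemma \ref{curves}. The set $\Omega^s\doteq\Omega\setminus\bigcup_jL_j^s$ is a compact subset of $\Omega$. Define
$$
(\xi_k,\Xi_k)\doteq
\begin{cases}
\big(\xi(H_k),\ \Xi(H_k)\big)&\mbox{in }\Omega^s\,,\\[3pt]
\big(\xi(\pi_j),\ \Xi(\pi_j)+\xi(\pi_j)(H_k-\pi_j)\big)&\mbox{in }L_j^s\,,\quad0\leq j\leq m\,.
\end{cases}
$$
By continuity, $|H_k-\pi_j|<t$ in a neighborhood of $\gamma_j^s$, and there the two formulas agree. Hence $\xi_k$ and $\Xi_k$ are smooth in $\Omega$, and $\nabla\Xi_k=\xi_k\nabla H_k$.

For each $j$ choose $\eta_j$ as in Step 4, independent of $k$, with $\Omega\cap\operatorname{supp}\eta_j\subset L_j^s$. Then $\vartheta\doteq1-\sum_j\eta_j$ belongs to $\mathcal C_0^\infty(\Omega;[0,1])$ and equals $1$ on $\Omega^s$, outside which $\nabla\xi_k$ vanishes. Multiply \eqref{bern} by $\vartheta\xi_k$ and integrate by parts. In view of \eqref{fluxeta}, we obtain
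\begin{equation}\label{key}
\begin{aligned}
\int_\Omega\nabla\xi_k\cdot\bs Y_k+\int_\Omega\vartheta\,\xi_k\zeta_k\omega_k&=\sum_{j=0}^m\int_\Omega\Big(\xi_k\bs Y_k-\frac{\Xi_k}{\mu_k}\hu_k\Big)\cdot\nabla\eta_j\\
&=\sum_{j=0}^m\Big(\xi(\pi_j)\,I_{j,k}(\eta_j)-\frac{\lambda_k}{\nu}\,\Xi(\pi_j)\,\Phi_{j,k}\Big)\,.
\end{aligned}
\end{equation}
By \eqref{claim}, the right-hand side is at most $(2t/\nu)\sum_j|\Phi_j|+o(1)$. On the left-hand side, the second integral is at least $-\|\rho_k\|_2^2/4=o(1)$. As for the first one, $0\leq\xi'\leq2/t$ implies $\nabla\xi_k\cdot\nabla H_k\geq\frac t2|\nabla\xi_k|^2$. Moreover, at the points where $\nabla\xi_k\neq\bs0$ we have
$$
|\hu_k|^2=2(H_k-q_k)\leq2M+2\max_{\Omega^s}|q_k|\,,
$$
which is bounded uniformly in $k$ by \eqref{wente}. Thus $|\int_\Omega\rho_k\hu_k^\perp\cdot\nabla\xi_k|\leq o(1)\|\nabla\xi_k\|_2$. Letting $k\to\infty$ in \eqref{key}, with $t$ fixed, we arrive at
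\begin{equation}\label{uniform}
\limsup_{k\to\infty}\|\nabla\xi_k\|_2^2\leq\frac4\nu\sum_{j=0}^m|\Phi_j|\,.
\end{equation}
This bound does not depend on $t$.

\medskip
\textit{Step 6: conclusion.} By \eqref{notequal}, the trace of $\xi_k$ equals $1$ on one of the sets $\Sigma_j$ and $0$ on another. Let $\overline\xi_k$ be the mean of $\xi_k$ over $\Omega$. The trace and Poincar\'e inequalities in $W^{1,1}(\Omega)$ give
$$
\min_j|\Sigma_j|\leq\int_{\partial\Omega}|\xi_k-\overline\xi_k|\leq C\|\nabla\xi_k\|_1\leq C\|\nabla\xi_k\|_2\,\big(\operatorname{meas}\{M-2t\leq H_k\leq M-t\}\big)^{1/2}\,.
$$
We let $k\to\infty$, using \eqref{uniform}, the almost everywhere convergence of $H_k$ and the Fatou Lemma:
$$
0<\min_j|\Sigma_j|^2\leq C\Big(\sum_{j=0}^m|\Phi_j|\Big)\operatorname{meas}\{\bs x\in\Omega\mid M-2t\leq H(\bs x)<M\}\,.
$$
This holds for all small $t>0$, with $C$ and $H$ independent of $t$. The sets on the right-hand side decrease to the empty set as $t\to0^+$, so their measure tends to zero. This contradiction proves the theorem.
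\end{proof}

\begin{remark}\label{open}
Three situations are not covered by Theorems \ref{main1} and \ref{main2}. The first is that of large fluxes \eqref{fluxes} when $N=3$; without symmetry, the corresponding Dirichlet problem is also open, as far as we know. The second is that of large fluxes when $N=2$ and \eqref{geo} fails, since the limit flow may then slide along a closed outlet curve. The third is the range $\beta<1/2$, which includes the classical do-nothing condition.
\end{remark}

\section{Unique solvability for small data}\label{sec5}

The uniqueness result \cite[Theorem 4.1]{fss} carries over to the present setting, by the same method.

\begin{theorem}\label{unique}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be an admissible domain and let $\beta\geq1/2$. There exists $\delta_*\in(0,1)$, depending only on $\Omega$, $\Gamma_D$ and $\beta$, such that \eqref{ns} has exactly one weak solution whenever the data \eqref{data} satisfy
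$$
\nu^{-1}\|\FF\|_*+\|\bg\|_{1/2}+\|\bw\|_{4,O}\leq\delta_*\nu\,.
$$
\end{theorem}
\begin{proof}
For small $\delta_*$ condition \eqref{small} holds, and Theorem \ref{main1} gives existence. Let $\bA$ be given by Lemma \ref{carrier} with $\eps=1$, so that $K\doteq\|\bA\|_{1,2}+\|\bw\|_{4,O}\leq C\delta_*\nu$. For any weak solution $\bu$, inequality \eqref{en} and the bound $\|\bu\cdot\bn\|_{2,O}\leq C(J+K)$ give
$$
\nu J^2\leq C\delta_*\nu J^2+C\delta_*\nu^2J\,.
$$
If $\delta_*$ is small, every weak solution therefore satisfies $\|\bu\|_{1,2}\leq C\delta_*\nu$. Given two of them, subtract the corresponding identities \eqref{weakeq} and test with their difference $\bs y\in\VV$. By \eqref{lip}, $\nu\|\nabla\bs y\|_2^2\leq C\delta_*\nu\|\nabla\bs y\|_2^2$, and so $\bs y=\bs0$ once $C\delta_*<1$.
\end{proof}

\end{document}
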